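\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\uno}{1\!\!1}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{The quantum capacity of the depolarizing channel in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum capacity of the $n$-dimensional depolarizing channel, at every noise level, up to an additive error which tends to zero as $n\to\infty$. The hashing bound turns out to be asymptotically optimal for depolarizing probabilities up to $0.3178\ldots$, and to miss the capacity by an explicit constant between this value and $1/2$. For depolarizing probabilities between $1/5$ and $1/2$ we then show that the private capacity exceeds both the quantum capacity and its own one-letter formula by an amount independent of $n$. Finally, for probabilities below $1/2$ we obtain, again with vanishing error, the whole trade-off between classical communication, quantum communication and entanglement.
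\end{abstract}

\maketitle

\section{Introduction}

Most capacities of a quantum channel are given by an optimization over arbitrarily many uses of the channel, and this has made them hard to evaluate even in the most symmetric examples. The standard test case is the \emph{quantum depolarizing channel} $\D_\lambda:S_1^n\to S_1^n$,
$$\D_\lambda(\rho)=\lambda\rho+\mu\tr(\rho)\frac{\uno_n}{n},\qquad 0\le\lambda\le1,\quad \mu=1-\lambda .$$
Its classical capacity is known without entanglement \cite{King} and with unlimited entanglement \cite{BSST}. Junge and Palazuelos \cite{JP} studied the capacity $C^d(\D_\lambda)$ with $d$-dimensional entanglement per use. They located it within one bit by comparing $\D_\lambda$ with the \emph{quantum erasure channel} $\mathcal E_\lambda(\rho)=\lambda\rho\oplus\mu\tr(\rho)$. They also pointed to the better known open problem about this channel, the computation of its \emph{quantum capacity} $Q(\D_\lambda)$. That problem is our main subject. We use natural logarithms, and $h$ denotes the binary entropy.

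Since $\D_\lambda$ is a post-processing of $\mathcal E_\lambda$, we have $Q(\D_\lambda)=0$ for $\lambda\le 1/2$ and $Q(\D_\lambda)\le(2\lambda-1)\ln n$ otherwise \cite{BDS}. From below one has the \emph{hashing bound} $Q_{hash}(\D_\lambda)$, which is the coherent information of the maximally mixed input and equals $(2\lambda-1)\ln n-h(\lambda)+o(1)$. For qubits it is known that entangled inputs can beat the one-letter formula $Q^{(1)}$ (see \cite{DSS}, and \cite{AK} for recent progress). Upper bounds have been obtained from degradable extensions and from approximate degradability (\cite{SmSm}, \cite{Ouy}, \cite{LLS}, \cite{FKG}, \cite{KFG}, \cite{ZMFW}), and the relative gap between upper and lower bounds vanishes as $n$ grows \cite{EMC}. The closest work to ours is that of Fanizza, Kianvash and Giovannetti \cite{FKG}. They proved
$$Q(\D_\lambda)\le Q_{hash}(\D_\lambda)+\eta(1/2)-\eta(1/2-\mu)+\eta(\lambda)+o(1),\qquad \eta(x)=-x\ln x,$$
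which leaves a gap of constant size for every $1/2<\lambda<1$.

We will close this gap. For $1/2<\lambda<1$ and $t\in\R$ let
\begin{equation}\label{eps}
\eps(t)=\lambda\ln\Big(1+\frac{\mu}{\lambda}e^{-t}\Big)+\mu e^{-t}\ln\Big(1+\frac{\lambda}{\mu}e^{t}\Big),\qquad
\kappa(\lambda)=\min_{t\ge0}\big\{(2\lambda-1)t+\eps(t)\big\}.
\end{equation}
The minimum is attained at a unique point, which we call $t_\lambda$. Neither $\kappa(\lambda)$ nor $t_\lambda$ depends on $n$.

\begin{theorem}\label{ThmQ}
For every $n\ge2$ and $1/2<\lambda<1$,
$$(2\lambda-1)\ln n-\kappa(\lambda)-\frac{e^{t_\lambda}}{n}\le Q^{(1)}(\D_\lambda)\le Q(\D_\lambda)\le(2\lambda-1)\ln n-\kappa(\lambda)+\frac{3}{n^{\lambda-1/2}}+\frac{\ln n}{2\sqrt n}.$$
Moreover,
$$\lim_{n\to\infty}\ \sup_{1/2<\lambda<1}\big|Q(\D_\lambda)-(2\lambda-1)\ln n+\kappa(\lambda)\big|=0.$$
\end{theorem}

Thus entanglement across channel uses, over blocks of any length, gains only a vanishing amount. By \cite{BDSW}, the same formula gives the one-way distillable entanglement of the corresponding isotropic states. The optimal input, however, need not be maximally mixed.

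\begin{corollary}\label{CorHash}
Let $\mu_*=0.3178\ldots$ be the solution in $(0,1)$ of $\mu(2-\ln\mu)=1$.
\begin{enumerate}
\item[a)] If $0<\mu\le\mu_*$, then $Q(\D_\lambda)-Q_{hash}(\D_\lambda)=O(n^{1/2-\lambda})$.
\item[b)] If $\mu_*<\mu<1/2$, then $Q(\D_\lambda)-Q_{hash}(\D_\lambda)\to h(\lambda)-\kappa(\lambda)>0$. The capacity is asymptotically attained by the maximally mixed state on a subspace of dimension $\lceil ne^{-t_\lambda}\rceil$.
\end{enumerate}
\end{corollary}

For instance, at $\lambda=0.6$ one should use about $26\%$ of the input space, and then $\kappa(\lambda)\approx0.564$ while $h(\lambda)\approx0.673$. The unused dimensions allow the receiver to notice some of the errors.

One might expect the \emph{private capacity} $P$ to obey the same formula, as it does for the erasure channel. Its one-letter version $P^{(1)}$ does, but $P$ itself does not.

\begin{theorem}\label{ThmP}
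For every $1/2<\lambda<1$ we have $P^{(1)}(\D_\lambda)-Q(\D_\lambda)\to0$ as $n\to\infty$. On the other hand, if $1/2<\lambda<4/5$ there is a constant $c(\lambda)>0$ such that, for all large $n$,
$$P(\D_\lambda)\ge Q(\D_\lambda)+c(\lambda)\qquad\text{and}\qquad P(\D_\lambda)\ge P^{(1)}(\D_\lambda)+c(\lambda).$$
\end{theorem}

Superadditivity of $P^{(1)}$ for a Pauli channel was found by Smith, Renes and Smolin \cite{SRS}. The point here is that the gain does not decay with the dimension, and that Theorem \ref{ThmQ} turns it into a separation between the two regularized capacities.

Our last result returns to the setting of \cite{JP}, where entanglement is a limited resource. The \emph{dynamic capacity region} \cite{WH} consists of the achievable net rates $(R_c,R_q,R_e)$ of classical communication, quantum communication and entanglement. A negative rate means consumption.

\begin{theorem}\label{ThmR}
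Fix $1/2<\lambda<1$. Let $\mathcal R_n$ be the closed convex hull of the triples which satisfy, for some integer $1\le r\le n$,
\begin{align*}
R_c+2R_q&\le\lambda\ln(nr)-h(\lambda),\\
R_q+R_e&\le(2\lambda-1)\ln r-\eps\big(\ln(n/r)\big),\\
R_c+R_q+R_e&\le\lambda\ln n-\mu\ln r-h(\lambda).
\end{align*}
Then $\mathcal R_n$ is contained in the dynamic capacity region of $\D_\lambda$, and the Hausdorff distance between the two sets tends to zero as $n\to\infty$.
\end{theorem}

These results are asymptotic. We do not obtain an exact formula in a fixed dimension, and we do not identify the constant term of $P(\D_\lambda)$.

The proofs treat $\D_\lambda$ as an erasure channel whose flag has been lost, and estimate how much of the flag can be recovered. Section \ref{Sec2} contains two such estimates. One is based on Frenkel's formula for the relative entropy \cite{Fre}, and the other is a variation on the duality between min- and max-entropies (\cite{KRS}, \cite{TCR}). In Section \ref{Sec3} we use them to evaluate the completely coherent information of Cross, Li and Smith \cite{CLS}, which is an additive upper bound on $Q$. This gives Theorem \ref{ThmQ} and Corollary \ref{CorHash}, and we then prove Theorem \ref{ThmP}. Section \ref{Sec4} contains the proof of Theorem \ref{ThmR}.

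\section{Erasures without flags: Some sharp entropy estimates}\label{Sec2}

\subsection{Some basic notions about capacities and entropies}

All Hilbert spaces are finite dimensional. Throughout, $1/2<\lambda<1$ and
$$L=\ln n,\qquad \pi=\uno_n/n,\qquad s_0=h(\lambda)+\mu L.$$
We write $S(X)$ for the von Neumann entropy of a system $X$. Conditional entropy, conditional mutual information and relative entropy are denoted by $S(X|Y)$, $I(X:Y|Z)$ and $D(\rho\|\sigma)$. The input, output and environment of $\D_\lambda$ are called $A$, $B$ and $E$. They are related by the isometry
\begin{equation}\label{dil}
\xi\mapsto\sqrt\lambda\,\xi\otimes e_0+\sqrt{\mu/n}\,\sum_{i=1}^ne_i\otimes(e_i\otimes\xi),\qquad E=\C e_0\oplus(\C^n\otimes\C^n).
\end{equation}
By measuring the direct summand and discarding one factor, the environment can simulate $\mathcal E_\mu$.

For a state $\rho$ on $A^k=A_1\cdots A_k$, the coherent information is $I_c(\rho)=S(B^k)-S(E^k)$. The coding theorems for quantum and private communication (\cite{Llo}, \cite{Sho}, \cite{Dev}, \cite{CWY}) state that
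\begin{equation}\label{cap}
Q(\D_\lambda)=\sup\frac{I_c(\rho)}{k},\qquad
P(\D_\lambda)=\sup\frac1k\Big[I_c\Big(\sum_xp_x\rho_x\Big)-\sum_xp_xI_c(\rho_x)\Big].
\end{equation}
The suprema run over all $k$ and all states, or ensembles of states, on $A^k$. The quantities $Q^{(1)}$ and $P^{(1)}$ are obtained by fixing $k=1$.

\begin{definition}
Given a state $\rho_{AV}$, let $\sigma_{AV}=\pi\otimes\rho_V$. The \emph{equivocation} of $\rho_{AV}$ is
$$\eq(A|V)=h(\lambda)+\lambda S(\rho_{AV})+\mu S(\sigma_{AV})-S(\lambda\rho_{AV}+\mu\sigma_{AV}).$$
If $V$ is trivial we write $\eq(A)$.
\end{definition}

In other words, $\eq(A|V)=S(Z|BV)$, where the classical bit $Z$ records whether the input was replaced by $\pi$. In particular, $0\le\eq(A|V)\le h(\lambda)$. Any operator $0\le T\le\uno$ on $AV$ gives a guess for $Z$ with error probability
$$p_{err}=\lambda\tr\rho_{AV}(\uno-T)+\mu\tr\sigma_{AV}T.$$
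By data processing, Fano's inequality and the elementary bound $h(y)\le Ky+\ln(1+e^{-K})$, we have
\begin{equation}\label{fano}
\eq(A|V)\le h(p_{err})\le Kp_{err}+e^{-K}\qquad\text{for every }K\ge0.
\end{equation}

\begin{lemma}\label{LemId}
If $R$ purifies $\rho_{AV}$, then
\begin{align}
S(B|V)&=s_0+\lambda S(A|V)-\eq(A|V),\label{idB}\\
S(E|V)&=s_0+\mu S(A|V)-\eq(A|R).\label{idE}
\end{align}
\end{lemma}

\begin{proof}
The first identity is the definition of $\eq(A|V)$. Applied to $\rho_{AR}$, it gives $S(BR)=s_0+\lambda S(AR)+\mu S(R)-\eq(A|R)$. By purity, $S(BR)=S(EV)$, $S(AR)=S(V)$ and $S(R)=S(AV)$. This proves the second one.
\end{proof}

\subsection{A classical model for the equivocation}

Differentiating in \eqref{eps} we find
\begin{equation}\label{der}
\eps'(t)=-\mu e^{-t}\ln\Big(1+\frac\lambda\mu e^t\Big),
\end{equation}
which increases strictly from $-\lambda$ to $0$. Hence $\eps$ is positive, decreasing and strictly convex. We also have $\eps(0)=h(\lambda)$ and $\eps(t)\le(1+t)e^{-t}$ for $t\ge0$.

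The next proposition reduces several quantities attached to $\rho_{AV}$ to a single probability measure, even though $\rho_{AV}$ and $\sigma_{AV}$ need not commute. It rests on the following result, which we quote in the form given in \cite{HT}, after a change of variable. The idea of reading it in terms of classical distributions appears in \cite{HT} and \cite{LHC}.

\begin{theorem}[Frenkel's formula, \cite{Fre}]\label{Frenkel}
If $\rho$ and $\sigma$ are states and the support of $\rho$ is contained in that of $\sigma$, then
$$D(\rho\|\sigma)=\int_1^\infty\tr(\rho-\gamma\sigma)_+\frac{d\gamma}{\gamma}+\int_0^1\tr(\gamma\sigma-\rho)_+\frac{d\gamma}{\gamma}.$$
\end{theorem}

\begin{prop}\label{PropModel}
For every state $\rho_{AV}$ there is a probability measure $\nu$ on $\R$ with the following properties.
\begin{enumerate}
\item[a)] $\int t\,d\nu=L-S(A|V)$ and $\int e^{-t}d\nu\le1$.
\item[b)] $\int\eps(t)\,d\nu=\eq(A|V)$.
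\item[c)] $\tr(\rho_{AV}-\uno_n\otimes\rho_V)_+\le\nu\big((L,\infty)\big)$.
\end{enumerate}
In particular,
\begin{equation}\label{jensen}
\eq(A|V)\ge\eps\big(L-S(A|V)\big).
\end{equation}
\end{prop}

\begin{proof}
Write $\rho=\rho_{AV}$ and $\sigma=\sigma_{AV}$, and choose $M$ with $\rho\le M\sigma$. The function $\gamma\mapsto\tr(\rho-\gamma\sigma)_+$ is convex on $\R$. It equals $1-\gamma$ for $\gamma\le0$ and vanishes for $\gamma\ge M$. Its second derivative is therefore a probability measure $m$ on $[0,M]$, and
$$\tr(\rho-\gamma\sigma)_+=\int(x-\gamma)_+\,dm(x),\qquad \int x\,dm(x)=1 .$$
Subtracting $1-\gamma$ gives $\tr(\gamma\sigma-\rho)_+=\int(\gamma-x)_+dm(x)$. Since
$$x\ln x-x+1=\int_1^\infty(x-\gamma)_+\frac{d\gamma}\gamma+\int_0^1(\gamma-x)_+\frac{d\gamma}\gamma,$$
Theorem \ref{Frenkel} yields $D(\rho\|\sigma)=\int x\ln x\,dm$.

Now consider $\rho'=\lambda\rho+\mu\sigma$. We have
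$$\tr(\rho'-\gamma\sigma)_+=\lambda\tr\Big(\rho-\frac{\gamma-\mu}{\lambda}\sigma\Big)_+=\int(\lambda x+\mu-\gamma)_+\,dm(x).$$
So the measure associated with $(\rho',\sigma)$ is the image of $m$ under $x\mapsto\lambda x+\mu$. Expanding the relative entropies shows that $\eq(A|V)=h(\lambda)-\lambda D(\rho\|\sigma)+D(\rho'\|\sigma)$. Hence
$$\eq(A|V)=\int\big[(\lambda x+\mu)\ln(\lambda x+\mu)-\lambda x\ln(\lambda x)-\mu\ln\mu\big]dm(x).$$
The integrand vanishes at $x=0$ and equals $x\,\eps(\ln x)$ for $x>0$.

Let $\nu$ be the law of $t=\ln x$ under the probability measure $x\,dm(x)$. Part b) has just been proved. Part a) follows from $D(\rho\|\sigma)=L-S(A|V)$ and $\int e^{-t}d\nu=m((0,\infty))$. Part c) is the inequality $\int(x-n)_+dm\le\int_{x>n}x\,dm$. Finally, \eqref{jensen} is Jensen's inequality.
\end{proof}

\begin{remark}\label{flat}
If $V$ is trivial and $\rho$ is maximally mixed on a subspace of dimension $r$, then $\nu$ is the point mass at $\ln(n/r)$. So $\eq(A)=\eps(\ln(n/r))$ and \eqref{jensen} is an equality. In the same way, a maximally entangled state has equivocation $\eps(2L)$.
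\end{remark}

\subsection{A duality between the two sides of a pure state}

We also need to bound $\eq(A|R)$ from above in terms of the complementary state $\rho_{AV}$. Let $\Phi$ be the maximally entangled unit vector in $A\otimes\bar A$, where $\bar A$ is a copy of $A$. For a positive operator $\omega_{AV}$ set
$$F(\omega_{AV})=\max_\Lambda\,\langle\Phi|(id\otimes\Lambda)(\omega_{AV})|\Phi\rangle,$$
where $\Lambda$ runs over the channels from $V$ to $\bar A$.

\begin{prop}\label{PropDual}
Let $R$ purify $\rho_{AV}$.
\begin{enumerate}
\item[a)] $\eq(A|R)\le h\big(\tfrac12\sqrt{F(\rho_{AV})}\big)$.
\item[b)] If $p=\tr(\rho_{AV}-\uno_n\otimes\rho_V)_+$, then for every $K\ge0$
$$\eq(A|R)\le K\big(2p+n^{-1/2}\big)+e^{-K}.$$
\end{enumerate}
\end{prop}

\begin{proof}
We use two standard facts. First, the Powers--St{\o}rmer inequality \cite{PS} gives, for positive $X$ and $Y$,
\begin{equation}\label{PSt}
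\min_{0\le T\le\uno}\big\{\tr X(\uno-T)+\tr YT\big\}=\tfrac12\big(\tr X+\tr Y-\|X-Y\|_1\big)\le\|X^{1/2}Y^{1/2}\|_1.
\end{equation}
Second, let $\omega$ be any vector in $A\otimes V\otimes R$, with marginals $\omega_{AV}$ and $\omega_{AR}$. The state $\sigma_{AR}=\pi\otimes\rho_R$ has a purification of the form $\Phi_{A\bar A}\otimes\varphi_{R\bar R}$. By Uhlmann's theorem there is an isometry $W:V\to\bar A\otimes\bar R$, with $\bar R$ large enough, such that $\|\omega_{AR}^{1/2}\sigma_{AR}^{1/2}\|_1=|\langle\Phi\otimes\varphi,W\omega\rangle|$. Tracing out $R\bar R$ we get
\begin{equation}\label{Uhl}
\|\omega_{AR}^{1/2}\sigma_{AR}^{1/2}\|_1\le\sqrt{F(\omega_{AV})}.
\end{equation}

Let $\psi$ be the given purification. Taking $\omega=\psi$, we obtain a test on $AR$ with $p_{err}\le\sqrt{\lambda\mu F(\rho_{AV})}\le\frac12\sqrt{F(\rho_{AV})}$. Part a) follows from \eqref{fano}.

For part b), view $\psi$ as an operator $X$ with $XX^*=\rho_{AV}$. Put $Y_1=\uno_n\otimes\rho_V$ and $Y_2=(\rho_{AV}-Y_1)_+$, so that $XX^*\le Y_1+Y_2$. Using the inverse on the support, define
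$$C_i=Y_i^{1/2}(Y_1+Y_2)^{-1}X,\qquad i=1,2.$$
Then $C_1^*C_1+C_2^*C_2\le\uno$ and $X=Y_1^{1/2}C_1+Y_2^{1/2}C_2$. This is a decomposition $\psi=\omega+\xi$ with
$$\omega_{AV}\le\uno_n\otimes\rho_V\qquad\text{and}\qquad\|\xi\|^2\le\tr Y_2=p.$$
The first property gives $F(\omega_{AV})\le1/n$. Since $\rho_{AR}\le2\omega_{AR}+2\xi_{AR}$, every test $T$ on $AR$ satisfies
$$p_{err}\le2p+2\lambda\tr\omega_{AR}(\uno-T)+\mu\tr\sigma_{AR}T.$$
By \eqref{PSt} and \eqref{Uhl} we can choose $T$ so that $p_{err}\le2p+\sqrt{2\lambda\mu/n}\le 2p+n^{-1/2}$. We conclude by \eqref{fano}.
\end{proof}

It will be essential that the bound in b) is linear in $p$.

\section{Quantum and private capacities of the quantum depolarizing channel}\label{Sec3}

Let $f(t)=(2\lambda-1)t+\eps(t)$. This function is strictly convex, satisfies $|f'|\le1$ and tends to infinity as $t\to+\infty$. Thus $t_\lambda$ is well defined, and $\kappa(\lambda)=f(t_\lambda)\le f(0)\le\ln2$. The converse part of Theorem \ref{ThmQ} reduces to the following estimate for one use of the channel, in which the dimension of $V$ is arbitrary.

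\begin{prop}\label{PropMain}
For every state $\rho_{AV}$,
$$S(BV)-S(EV)\le(2\lambda-1)L-\kappa(\lambda)+3n^{1/2-\lambda}+\frac{L}{2\sqrt n}.$$
\end{prop}

\begin{proof}
Let $R$ purify $\rho_{AV}$ and let $\nu$ be the measure of Proposition \ref{PropModel}. By Lemma \ref{LemId},
\begin{equation}\label{diff}
\begin{split}
S(BV)-S(EV)&=(2\lambda-1)S(A|V)-\eq(A|V)+\eq(A|R)\\
&=(2\lambda-1)L-\int f\,d\nu+\eq(A|R).
\end{split}
\end{equation}
Put $\zeta=f'(t_\lambda)$. Since $t_\lambda$ minimizes $f$ on $[0,\infty)$, we have $0\le\zeta\le1$ and $\zeta t_\lambda=0$. By convexity, for every real $t$,
$$f(t)\ge\kappa(\lambda)+\zeta t\ge\kappa(\lambda)+\zeta(1-e^{-t}).$$
For $t>L$ we also have $f(t)\ge(2\lambda-1)L$, while the right hand side above is at most $2$. Therefore, with $K=\frac12\big((2\lambda-1)L-2\big)_+$,
$$f(t)\ge\kappa(\lambda)+\zeta(1-e^{-t})+2K\,1_{(L,\infty)}(t)\qquad\text{for all }t\in\R.$$
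We integrate and use parts a) and c) of Proposition \ref{PropModel}. This gives
$$\int f\,d\nu\ge\kappa(\lambda)+2Kp,\qquad p=\tr(\rho_{AV}-\uno_n\otimes\rho_V)_+.$$
On the other hand, Proposition \ref{PropDual} b) gives $\eq(A|R)\le2Kp+Kn^{-1/2}+e^{-K}$. The two terms $2Kp$ cancel in \eqref{diff}. It remains to note that $K\le L/2$ and $e^{-K}\le e\,n^{1/2-\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmQ}]
Let $\rho$ be a state on $A^k$. We use the telescoping identity behind the additivity of the completely coherent information \cite{CLS}, which is a quantum form of an identity of Csisz\'ar and K\"orner. With $V_j=B_1\cdots B_{j-1}E_{j+1}\cdots E_k$,
$$I_c(\rho)=\sum_{j=1}^k\big[S(B_jV_j)-S(E_jV_j)\big].$$
Proposition \ref{PropMain} applies to the state of $A_jV_j$ for each $j$. Together with \eqref{cap}, this proves the upper bound.

For the lower bound, fix $t\ge0$ and let $\pi_r$ be maximally mixed on a subspace of dimension $r=\lceil ne^{-t}\rceil$. Then $0\le t-\ln(n/r)\le e^t/n$. We apply \eqref{diff} with trivial $V$ and use Remark \ref{flat} and $|f'|\le1$ to obtain
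\begin{equation}\label{low}
I_c(\pi_r)\ge(2\lambda-1)L-f\big(\ln(n/r)\big)\ge(2\lambda-1)L-f(t)-\frac{e^t}{n}.
\end{equation}
The choice $t=t_\lambda$ completes the proof of the first statement.

We now prove uniformity. If $2\lambda-1\ge L^{-1/2}$, then $n^{1/2-\lambda}\le e^{-\sqrt L/2}$ and $t_\lambda\le\kappa(\lambda)/(2\lambda-1)\le\sqrt L$. So both error terms tend to zero uniformly in this range. If $2\lambda-1<L^{-1/2}$ and $L\ge1$, then
$$0\le\kappa(\lambda)\le f(\ln L)\le\frac{\ln L}{\sqrt L}+\frac{1+\ln L}{L}.$$
In this range we use \eqref{low} with $t=\ln L$, and the erasure bound $Q(\D_\lambda)\le(2\lambda-1)L$ of \cite{BDS}. Both differ from $(2\lambda-1)L-\kappa(\lambda)$ by a quantity which tends to zero uniformly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorHash}]
By \eqref{diff} and Remark \ref{flat},
$$Q_{hash}(\D_\lambda)=I_c(\pi)=(2\lambda-1)L-h(\lambda)+\eps(2L).$$
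By \eqref{der}, $f'(0)=1-\mu(2-\ln\mu)$, which is nonnegative exactly when $\mu\le\mu_*$. In that case $t_\lambda=0$ and $\kappa(\lambda)=h(\lambda)$. Otherwise $t_\lambda>0$ and $\kappa(\lambda)<h(\lambda)$. Both parts now follow from Theorem \ref{ThmQ} and \eqref{low}.
\end{proof}

\subsection{Non additivity of $P^{(1)}$ for the depolarizing channel}

According to \eqref{cap}, the private capacity can exceed the quantum capacity only through inputs with negative coherent information. For one use of the channel these are negligible.

\begin{lemma}\label{LemOne}
Every state $\rho$ on $A$ satisfies $I_c(\rho)\ge-n^{1/2-\lambda}-L/(2\sqrt n)$.
\end{lemma}

\begin{proof}
By \eqref{diff}, $I_c(\rho)\ge(2\lambda-1)S(\rho)-\eq(A)$. Let $T$ be the spectral projection of $\rho$ for the eigenvalues larger than $n^{-1/2}$, and let $y=\tr\rho(\uno-T)$. Then $S(\rho)\ge yL/2$ and $\tr\pi T\le n^{-1/2}$, so $p_{err}\le y+n^{-1/2}$. Now apply \eqref{fano} with $K=(2\lambda-1)L/2$.
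\end{proof}

For several uses the situation changes. We will hide one rare bit in a highly entangled state. The environment sees this bit as soon as one system is replaced. The receiver cannot tell which systems were replaced, and needs a majority of intact ones. The comparison of a term $h(q)$ with a term linear in $q$ is the mechanism used by Leung and Watrous \cite{LW} for the complement of the qubit depolarizing channel, and studied in general by Siddhu \cite{Sid}.

\begin{prop}\label{PropNeg}
Let $1/2<\lambda<4/5$. There are an integer $m$ and a constant $c_0>0$, depending only on $\lambda$, with the following property. For all large $n$ and every subspace $\mathcal K\subset\C^n$ of dimension $r=\lceil ne^{-t_\lambda}\rceil$, some state $\varrho$ on $\mathcal K^{\otimes m}$ satisfies $I_c(\varrho)\le-c_0$.
\end{prop}

\begin{proof}
For even $m$, let $\beta$ be the probability that at most $m/2$ out of $m$ systems pass through $\D_\lambda$ without being replaced. Then
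$$\beta\ge\binom{m}{m/2}(\lambda\mu)^{m/2}\ge\frac{(4\lambda\mu)^{m/2}}{m+1}.$$
Since $4\mu>\lambda$, we can fix $m$ with $\beta>\lambda^m$.

For large $n$, Bertrand's postulate gives a prime $d\ge m$ with $r/5\le d\le r/2$. Choose an orthonormal family $(e^x_a)$ in $\mathcal K$, indexed by $x\in\{0,1\}$ and $a\in\mathbb F_d$. Define the Reed--Solomon states
$$\psi_x=d^{-m/4}\sum_{g}e^x_{g(1)}\otimes\cdots\otimes e^x_{g(m)},$$
where $g$ runs over the polynomials of degree less than $m/2$ over $\mathbb F_d$. Such a polynomial is determined by its values at any $m/2$ points, and these values are arbitrary. Hence the marginal of $\psi_x$ on any $m/2$ or fewer systems is maximally mixed on the corresponding tensor power of $\operatorname{span}\{e_a^x:a\in\mathbb F_d\}$.

Let $X$ be a bit with $\Pr(X=1)=q$, and let $\varrho$ be the average of $|\psi_X\rangle\langle\psi_X|$. Since the $\psi_x$ are pure,
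$$I_c(\varrho)=I(X:B^m)-I(X:E^m).$$
By the observation following \eqref{dil}, the environment obtains at least one input system with probability $1-\lambda^m$, and any one system determines $X$. Thus $I(X:E^m)\ge(1-\lambda^m)h(q)$.

To bound $I(X:B^m)$, tell the receiver whether more than $m/2$ systems are intact. This event is independent of $X$. Let $\omega_x$ be the output for $\psi_x$ conditioned on the opposite event. The description of the marginals gives $\omega_1\le(n/d)^{m/2}\pi^{\otimes m}$. The term in which all systems are replaced gives $\omega_0\ge\mu^m\pi^{\otimes m}$. Hence
$$D(\omega_1\|\omega_0)\le K_0:=\frac m2\ln\frac{5e^{t_\lambda}}{\mu^2}.$$
The Holevo quantity of an ensemble is at most the average relative entropy to any fixed state, here $\omega_0$. So $I(X:B^m)\le(1-\beta)h(q)+qK_0$, and
$$I_c(\varrho)\le-(\beta-\lambda^m)h(q)+qK_0.$$
The right hand side does not depend on $n$, and it is negative for small $q>0$.
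\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmP}]
Pure states have zero coherent information, so $P^{(1)}\ge Q^{(1)}$. Lemma \ref{LemOne} gives $P^{(1)}\le Q^{(1)}+o(1)$. The first statement then follows from Theorem \ref{ThmQ}.

Now let $\lambda<4/5$ and take $\varrho$ from Proposition \ref{PropNeg}. Conjugate each of the $m$ systems by an independent, uniformly chosen Weyl unitary of $\mathcal K$, extended by the identity on $\mathcal K^\perp$. This produces an ensemble with average $\pi_r^{\otimes m}$. By the unitary covariance of $\D_\lambda$, all its members have coherent information $I_c(\varrho)$. Therefore \eqref{cap}, \eqref{low} and Theorem \ref{ThmQ} give
$$P(\D_\lambda)\ge I_c(\pi_r)+\frac{c_0}{m}\ge Q(\D_\lambda)+\frac{c_0}m-o(1).$$
We may take $c(\lambda)=c_0/(2m)$.
\end{proof}

\section{Capacities of the quantum depolarizing channel with restricted entanglement}\label{Sec4}

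In this section $\lambda$ is fixed. The terms $O(1)$ and $o(1)$ may depend on $\lambda$, but not on the number of channel uses or on the input. For a state $\rho$ on $A^k$ write
$$s_A=\frac{S(A^k)}k,\qquad s_B=\frac{S(B^k)}k-s_0,\qquad s_E=\frac{S(E^k)}k-s_0.$$

The dynamic capacity theorem \cite[Theorem 1]{WH} says that the capacity region is the closure of the set of triples which satisfy, for some $k$ and some ensemble of states on $A^k$,
\begin{equation}\label{dyn}
\begin{split}
R_c+2R_q&\le\chi-s_0+\bar s_A-\bar s_E,\\
R_q+R_e&\le\bar s_B-\bar s_E,\\
R_c+R_q+R_e&\le\chi-s_0-\bar s_E.
\end{split}
\end{equation}
Here the bars denote averages over the ensemble, and $k\chi$ is the entropy of the average output. Always $\chi\le L$. Conjugating the ensemble by random Weyl unitaries makes $\chi=L$ without changing the other terms, so we will assume $\chi=L$.

We compare $\D_\lambda$ with erasure channels through the function
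$$H(u)=\frac1k\,\E\,S(A_T),\qquad0\le u\le1,$$
where the random set $T\subset\{1,\dots,k\}$ contains each index independently with probability $u$. We have $H(0)=0$, $H(1)=s_A$ and $0\le H(u)\le uL$. Moreover, $H$ is concave, because $-H''$ is a sum of averaged conditional mutual informations. This use of strong subadditivity is the one behind the results on $\mathcal E_\lambda$ in \cite[Section 5]{JP} and \cite{WH}.

Let $R$ purify $\rho$, and let $Z=(Z_1,\dots,Z_k)$ record which systems were replaced. We have $S(B^k)\le S(B^kZ)$ and $S(E^k)=S(RB^kZ)-S(Z|RB^k)$. Computing the entropies with $Z$ gives
\begin{equation}\label{flags}
s_B\le H(\lambda),\qquad s_E=H(\mu)-z,\qquad\text{where }z=\frac1kS(Z|RB^k)\in[0,h(\lambda)].
\end{equation}
The following lemma shows that $z$ is small whenever $H$ is close to linear on $[0,\lambda]$.

\begin{lemma}\label{LemZ}
If $H(\mu)+H(\lambda-\mu)-H(\lambda)=O(1)$, then $z=o(1)$.
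\end{lemma}

We postpone its proof and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{ThmR}]
For the input $\pi_r$, Lemma \ref{LemId} and Remark \ref{flat} give
$$s_A=\ln r,\qquad s_B=\lambda\ln r-\eps(\ln(n/r)),\qquad s_E\le\mu\ln r.$$
Since $L-s_0=\lambda L-h(\lambda)$ and the capacity region is closed and convex, it contains $\mathcal R_n$ by \eqref{dyn}.

For the converse, use the three left hand sides of \eqref{dyn} as linear coordinates on $\R^3$. In these coordinates both regions are closed, convex and stable under decreasing any coordinate. So it is enough to compare their support functions, uniformly, in the directions $(a,b,1-a-b)$ with $a,b\ge0$ and $a+b\le1$. Put
$$\delta=a+b\lambda-\mu,\qquad G=as_A+bs_B-s_E,\qquad M=\max_{1\le r\le n}\big\{\delta\ln r-b\,\eps(\ln(n/r))\big\}.$$
After removing the common term $(1-b)(L-s_0)$, we must prove that every input satisfies
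\begin{equation}\label{goal}
G\le M+o(1),\qquad\text{uniformly in $a$ and $b$.}
\end{equation}

We may assume $\delta\ge0$. Indeed, if $\delta<0$ we raise $a$ to $\mu-b\lambda$, which is allowed because $\mu-b\lambda+b\le2\mu<1$. This does not decrease $G$. The new value of $M$ is $-b\,\eps(L)$, which does not exceed the old one.

We first show that
\begin{equation}\label{step}
G\le M+z+o(1).
\end{equation}
If $a\ge\mu$, we use $H(\mu)\ge\mu H(1)$, $H(1)\le L$ and $s_B\le\lambda L-h(\lambda)$. They give $G\le\delta L-b\,h(\lambda)+z\le M+z$.

If $a<\mu$, then $b>0$ and $u=(\mu-a)/b$ lies in $[0,\lambda]$. Let $\tilde B_j$ be the output of $\mathcal E_u$ on $A_j$, and let $V_j=B_1\cdots B_{j-1}\tilde B_{j+1}\cdots\tilde B_k$. Then
$$S(\tilde B^k)=k\big(h(u)+H(u)\big),\qquad S(\tilde B_j|V_j)=h(u)+uS(A_j|V_j).$$
We telescope $S(B^k)-S(\tilde B^k)$ as in the proof of Theorem \ref{ThmQ}. By \eqref{idB} and \eqref{jensen}, applied with $t=L-S(A_j|V_j)\ge0$,
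$$s_B-H(u)\le\sup_{t\ge0}\big\{(\lambda-u)(L-t)-\eps(t)\big\}.$$
Note that $b(\lambda-u)=\delta$. Also, $aH(1)+bH(u)\le H(\mu)$ by concavity. Thus \eqref{flags} gives
$$G\le\sup_{t\ge0}\big\{\delta(L-t)-b\,\eps(t)\big\}+z.$$
Taking $r=\lceil ne^{-\min(t,L/2)}\rceil$ shows that this supremum is at most $M+n^{-1/2}+\eps(L/2)$. This proves \eqref{step}.

It remains to bound $z$, and we may suppose that $G\ge M$. Then $G\ge\delta L-h(\lambda)$. Consider the concave function $N(u)=H(u)-uH(\lambda)/\lambda$, which vanishes at $0$ and at $\lambda$. Using \eqref{flags} and $H(1)\le H(\lambda)/\lambda\le L$, we get
$$G\le(\mu+\delta)\frac{H(\lambda)}\lambda-H(\mu)+h(\lambda)\le\delta L-N(\mu)+h(\lambda).$$
Hence $N(\mu)\le2h(\lambda)$. By concavity, $N(u)\le\lambda N(\mu)/\min(\mu,\lambda-\mu)$ on $[0,\lambda]$. Therefore
$$H(\mu)+H(\lambda-\mu)-H(\lambda)=N(\mu)+N(\lambda-\mu)=O(1).$$
Lemma \ref{LemZ} gives $z=o(1)$, and \eqref{goal} follows from \eqref{step}.
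\end{proof}

To prove Lemma \ref{LemZ} we use the following strengthening of strong subadditivity.

\begin{theorem}[Li and Winter, {\cite[Theorem 2]{LiW}}]\label{LiWinter}
For every tripartite state $\rho_{XYW}$,
$$I(X:Y|W)\ge\inf_\tau\sup_{\mathcal M}D\big(\mathcal M(\rho_{XY})\,\|\,\mathcal M(\tau)\big),$$
where $\tau$ runs over the separable states on $XY$ and $\mathcal M$ over the one-way LOCC measurements.
\end{theorem}

We only need the consequence
\begin{equation}\label{cmi}
I(A:V|W)\ge F(\rho_{AV})\,L-2\ln2.
\end{equation}
To obtain it, apply to $V$ the channel which attains $F=F(\rho_{AV})$. This does not increase the left hand side. Then measure $A$ in a random basis and $\bar A$ in the conjugate basis, and accept if the outcomes agree. This one-way test is given by the operator $|\Phi\rangle\langle\Phi|+(\uno-|\Phi\rangle\langle\Phi|)/(n+1)$. It accepts our state with probability at least $F$, and every separable state with probability at most $2/(n+1)$. The resulting binary relative entropy is at least $F\ln(n/2)-\ln2$, which gives \eqref{cmi}.

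\begin{proof}[Proof of Lemma \ref{LemZ}]
Apply the isometry \eqref{dil} to every system except the $j$-th, and let $F_j=F(\rho_{A_jE_{\ne j}})$. The system $RB_{\ne j}$ purifies $A_jE_{\ne j}$. Let $\bar F$ be the average of the $F_j$. By subadditivity of the conditional entropy, Proposition \ref{PropDual} a) and concavity,
$$z\le\frac1k\sum_{j=1}^k\eq(A_j|RB_{\ne j})\le h\Big(\tfrac12\sqrt{\bar F}\Big).$$
So it suffices to prove that $\bar F=O(1/L)$.

Let $T$ contain each index independently with probability $w=(\lambda-\mu)/\lambda$, and let $T_j=\{i\in T:i<j\}$. Let $V_j$ consist of the systems $A_i$ with $i\in T_j$ and the systems $E_i$ with $i\notin T_j\cup\{j\}$. Since $V_j$ is isometrically equivalent to $B_{T_j}E_{\ne j}$, inequality \eqref{cmi} gives
\begin{equation}\label{eachj}
F_jL-2\ln2\le I(A_j:E_{\ne j}|B_{T_j})=S(A_j|B_{T_j})-S(A_j|V_j).
\end{equation}
We sum each term on the right over $j\in T$.

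For the first term, \eqref{idB} gives $\lambda S(A_j|B_{T_j})\le S(B_j|B_{T_j})-\mu L$. Adding the flags as in \eqref{flags} shows that $\E S(B_T)\le k\big(ws_0+H(w\lambda)\big)$. By the chain rule,
$$\lambda\,\E\sum_{j\in T}S(A_j|B_{T_j})\le\E S(B_T)-kw\mu L\le k\big(H(\lambda-\mu)+h(\lambda)\big).$$

For the second term, \eqref{idE} gives $\lambda S(A_j|V_j)\ge S(A_jV_j)-S(E_jV_j)+\mu L$. The differences telescope over $j\in T$ to $S(A_TE_{T^c})-S(E^k)$. We have $S(A_TE_{T^c})=S(RB_{T^c})$. Conditioning on the flags of the systems in $T^c$ can only decrease this entropy, and $w+(1-w)\mu=\lambda$. So
$$\E S(A_TE_{T^c})\ge k\big((1-w)\mu L+H(\lambda)\big).$$
Since $S(E^k)\le k\big(s_0+H(\mu)\big)$ by \eqref{flags}, we obtain
$$\lambda\,\E\sum_{j\in T}S(A_j|V_j)\ge k\big(H(\lambda)-H(\mu)-h(\lambda)\big).$$

Inserting both estimates in \eqref{eachj} yields
$$(\lambda-\mu)\big(\bar FL-2\ln2\big)\le H(\mu)+H(\lambda-\mu)-H(\lambda)+2h(\lambda).$$
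The right hand side is $O(1)$ by hypothesis, so $\bar F=O(1/L)$.
\end{proof}

\begin{remark}
The capacity $C^d$ of \cite{JP} corresponds to $R_q=0$ and $R_e=-\ln d$. The first and third inequalities of Theorem \ref{ThmR}, combined with weights $\mu$ and $\lambda$, give $C^d(\D_\lambda)\le\lambda\ln(nd)-h(\lambda)+o(1)$. Thus, for $\lambda>1/2$, it is the lower bound in \cite[Theorem 1.6]{JP} which is asymptotically attained.
\end{remark}

\end{document}
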